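\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Existence of Semimartingales without Skorokhod Continuity\\ or Big Jump Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

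\begin{document}
\maketitle

\begin{abstract}
We show that a semimartingale with prescribed path-dependent local characteristics exists up to explosion whenever these are locally uniformly integrable and their time integrals are continuous for the local uniform topology. Neither Skorokhod continuity nor tightness of the big jumps is needed, fixed times of discontinuity are allowed, and jump components of finite activity may be merely measurable. A single path-dependent Lyapunov condition gives global existence. The proof combines a pure jump approximation, an extension of the continuous mapping theorem and a pasting argument.
\end{abstract}

\section{Introduction}
Peano's theorem says that a differential equation with a continuous coefficient has a solution up to explosion. Its probabilistic counterparts go back to Skorokhod \cite{Sk} and to Stroock and Varadhan \cite{SV}. For general semimartingales the role of the coefficient is played by a triplet of predictable characteristics on the Skorokhod space. One looks for a probability measure under which the coordinate process has these characteristics.

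Jacod and Shiryaev \cite[Theorem IX.2.31]{JS} solved this problem for uniformly bounded triplets. In the quasi-left continuous case, Criens \cite{C} replaced the uniform bound by a local bound together with one of four Lyapunov or linear growth conditions. His two theorems are the most general ones we know for continuous path-dependent triplets. They keep three hypotheses of \cite{JS}: continuity for the Skorokhod topology, uniform continuity for the local uniform topology on Skorokhod compact sets, and tightness of the big jumps, uniformly over bounded sets of paths.

More is known when there is additional structure. For equations driven by a given semimartingale, Jacod and M\'emin \cite{JM} needed only continuity for the uniform topology. The driver fixes the jump times, and once these are fixed the two topologies agree. Lebedev \cite{L1,L2} treated driving random measures. Criens, Pfaffelhuber and Schmidt \cite{CPS} developed the idea of Jacod and M\'emin into limit theorems for characteristics which are continuous for the local uniform topology. Their method uses control variables whose laws converge in a strong sense. For time-homogeneous Markovian problems, solutions up to explosion are studied by Gradinaru and Haugomat \cite{GH}, and conservative solutions by K\"uhn \cite{K1}. For path-dependent equations with monotone coefficients, existence under one-sided growth conditions is due to von Renesse and Scheutzow \cite{RS}, Mehri and Scheutzow \cite{MS} and Geiss \cite{G}.

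In this article we prove an existence theorem for general triplets which contains both main theorems of \cite{C} and goes beyond them in four ways.
\begin{enumerate}
\item[(a)] The two continuity hypotheses are replaced by a weaker one: the \emph{time integrals} of the triplet are continuous for the \emph{local uniform} topology. No driver or control variable has to be given. Jumps of finite activity and drifts of Girsanov type need not be continuous at all.
\item[(b)] Tightness of the big jumps is dropped, in its global and in its local form.
\item[(c)] Arbitrary fixed times of discontinuity are allowed, and local boundedness is relaxed to local uniform integrability. An $L^1$ bound would not suffice.
\item[(d)] A solution up to explosion exists without any growth or uniqueness assumption. It is global under one Lyapunov condition, which is implied by each of the four sets of hypotheses in \cite{C}.
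\end{enumerate}

The main new tool is Proposition \ref{prop:conv}. If jump intensities are uniformly integrable, then weak convergence on the Skorokhod space extends to all bounded measurable functionals which are continuous for the local uniform topology. We use this to pass to the limit in a pure jump approximation of a truncated triplet. The remaining jumps are then inserted by a pasting argument, which also removes the truncation. We do not address uniqueness. Nor do we treat discontinuous diffusion coefficients or discontinuous kernels of infinite activity, for which we refer to \cite{IW,K2}.

Section \ref{sec:setting} fixes the setting. Section \ref{sec:results} contains the main results, the comparison with \cite{C} and counterexamples to weaker hypotheses. An application to symbols of linear growth follows in Section \ref{sec:appl}. The theorems are proved in Section \ref{sec:proof}, and Proposition \ref{prop:conv} in Appendix \ref{app}. Our terminology is that of \cite{JS}.

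\section{Statement of the Main Results}
\subsection{The Setting}\label{sec:setting}
We write $\Omega$ for the space of c\`adl\`ag paths $\R_+\to\R^d$ and $X$ for the coordinate process. Let $\cF^o_t\triangleq\sigma(X_s,s\le t)$. By default we use the filtration $\cF_t\triangleq\cF^o_{t+}$. The words Borel, tight and weakly convergent refer to the Skorokhod topology. A function on $\Omega$ is called \emph{U-continuous} if it is continuous for locally uniform convergence. Every Skorokhod continuous function is U-continuous. With $X_{0-}\triangleq X_0$ and $m\in\N$ we set
\[
\|\omega\|_T\triangleq\sup_{t\le T}\|\omega(t)\|,\qquad X^*_t\triangleq\sup_{s\le t}\|X_{s-}\|,\qquad \tau_m\triangleq\inf\{t\colon\|X\|_t\ge m\}\wedge m .
\]
Each $\tau_m$ is an $(\cF^o_t)$-stopping time, and $X^*_t\le m$ for $0<t\le\tau_m$.

We fix a continuous truncation function $h$ and a deterministic increasing c\`adl\`ag function $A$ with $A_0=0$. The associated measure is also denoted by $A$, its set of atoms is $J\triangleq\{t\colon\Delta A_t>0\}$, and $\int_s^t$ means $\int_{(s,t]}$.

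\begin{definition}
A \emph{candidate triplet} $(b,c,K)$ consists of predictable processes $b$ and $c$, with values in $\R^d$ and in the symmetric non-negative definite $d\times d$ matrices, and a predictable kernel $K$ into $\R^d$ with $K(\{0\})=0$, such that
\[
\lambda_t\triangleq\|b_t\|+\tr c_t+\int(1\wedge\|x\|^2)K_t(dx)<\infty
\]
and
\begin{equation}\label{eq:atoms}
c_t=0,\qquad \Delta A_t\,K_t(\R^d)\le1,\qquad b_t=\int h(x)K_t(dx)\qquad\text{for }t\in J.
\end{equation}
\end{definition}
The relations \eqref{eq:atoms} are the usual necessary constraints on characteristics, see \cite[Proposition II.2.9]{JS}. The \emph{exponent} and the \emph{integrated exponent} of the triplet are
\begin{align*}
\psi_t(u)&\triangleq i\la u,b_t\ra-\tfrac12\la u,c_tu\ra+\int\big(e^{i\la u,x\ra}-1-i\la u,h(x)\ra\big)K_t(dx),\\
\Psi_t(u)&\triangleq\int_0^t\psi_s(u)\,dA_s,\qquad u\in\R^d.
\end{align*}
Both are functions on $\Omega$. We have $|\psi_t(u)|\le C_u\lambda_t$ for a constant $C_u$, so $\Psi$ is well defined under the conditions below.

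\begin{definition}
Let $\eta$ be a probability measure on $\R^d$.
\begin{enumerate}
\item[(i)] A \emph{solution} with initial law $\eta$ is a probability measure on $\Omega$ under which $X_0$ has law $\eta$ and $X$ is a semimartingale with characteristics $(\int_0^\cdot b\,dA,\int_0^\cdot c\,dA,K_t(dx)\,dA_t)$.
\item[(ii)] A \emph{local solution} with initial law $\eta$ is a sequence $(P_m)_{m\in\N}$ such that $P_m$ is a solution with initial law $\eta$ for the triplet $\1_{(0,\tau_m]}(b,c,K)$, and $P_m$ is the law of $X_{\cdot\wedge\tau_m}$ under $P_{m+1}$. It is \emph{non-explosive} if $P_m(\tau_m\le T)\to0$ for all $T>0$.
\end{enumerate}
\end{definition}

A local solution describes a process up to explosion. Indeed, Kolmogorov's extension theorem provides random paths $Y^m$ with laws $P_m$ such that $Y^m$ is $Y^{m+1}$ stopped at $\tau_m$. They define a process $Y$ on $[0,\zeta)$, where
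\begin{equation}\label{eq:zeta}
\zeta\triangleq\lim_{m\to\infty}\tau_m(Y^m).
\end{equation}
Since c\`adl\`ag paths are locally bounded, $\tau_m(Y^m)<\zeta$ for all $m$. In the non-explosive case $\zeta=\infty$ a.s., and the law of $Y$ is a solution by localization.

The following result is the reason why U-continuity suffices. Its proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:conv}
Let $P^n\to P$ weakly on $\Omega$. Assume that for every $\eps>0$ the $P^n$-compensator of $\sum_{s\le\cdot}\1\{\|\Delta X_s\|>\eps\}$ is $\int_0^\cdot\ell^{n,\eps}_s\,dA_s$, where $\ell^{n,\eps}\ge0$ is predictable and
\begin{equation}\label{eq:UIn}
\lim_{R\to\infty}\sup_nE^{P^n}\Big[\int_0^T\ell^{n,\eps}_s\1\{\ell^{n,\eps}_s>R\}\,dA_s\Big]=0\qquad\text{for all }T>0.
\end{equation}
Then $E^{P^n}[G]\to E^P[G]$ for every bounded, Borel and U-continuous $G\colon\Omega\to\R$.
\end{proposition}

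\subsection{Conditions for Local and Global Existence}\label{sec:results}
We fix a candidate triplet $(b,c,K)$. A predictable process $\ell$ with values in $\R_+$ is called \emph{locally uniformly integrable} if
\[
\lim_{R\to\infty}\sup_{\omega\in\Omega}\int_0^{\tau_m(\omega)}\ell_t(\omega)\1\{\ell_t(\omega)>R\}\,dA_t=0\qquad\text{for all }m\in\N.
\]
This holds, for instance, if on each $(0,\tau_m]$ the process is dominated by a deterministic $A$-integrable function. It implies that $\int_0^{\tau_m}\ell\,dA$ is bounded on $\Omega$.

\begin{condition}\label{cond:basic}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{Integrability property:} $\lambda$ is locally uniformly integrable.
\item[(ii)] \emph{Continuity property:} There are a predictable $\R^d$-valued process $\beta$ and a predictable kernel $F$ with $0\le F\le K$ such that $\la\beta,c\beta\ra+F(\R^d)$ is locally uniformly integrable, and such that the integrated exponent $\Psi^0_t(u)$ of
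\[
(b^0,c,K^0)\triangleq\Big(b-c\beta-\int h(x)F(dx),\ c,\ K-F\Big)
\]
is U-continuous for all $t\in\R_+$ and $u\in\R^d$.
\end{enumerate}
\end{condition}

\begin{remark}\label{rem:cont}
The basic case is $\beta=0$, $F=0$. By L\'evy's continuity theorem and the convergence criterion for infinitely divisible laws \cite[Theorem VII.2.9]{JS}, $\Psi_t(u)$ is U-continuous for all $u$ if and only if
\[
\int_0^tb_s\,dA_s,\qquad\int_0^t\widetilde c_s\,dA_s,\qquad\int_0^t\!\int g(x)K_s(dx)\,dA_s
\]
are U-continuous. Here $\widetilde c\triangleq c+\int hh^\top dK$, and $g$ runs through the bounded continuous functions vanishing near the origin, or through a convergence determining subclass $C_1(\R^d)$ as in \cite{JS}.
\end{remark}

Our first main result needs no growth condition.

\begin{theorem}\label{thm:local}
Under Condition \ref{cond:basic} there is a local solution for every initial law.
\end{theorem}

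For a non-negative $V\in C^2(\R^d)$ and a predictable process $a$ with values in $[1,\infty]$ we set
\begin{align*}
I(t,x)&\triangleq\big(V(X_{t-}+x)-V(X_{t-})\big)\1\{\|x\|\le a_t\}-\la\nabla V(X_{t-}),h(x)\ra,\\
(\cL_aV)_t&\triangleq\la\nabla V(X_{t-}),b_t\ra+\tfrac12\tr\big(\nabla^2V(X_{t-})c_t\big)+\int I(t,x)K_t(dx).
\end{align*}
By Taylor's formula and $V\ge0$, there are constants $C_m$ with
\begin{equation}\label{eq:Ilower}
I(t,x)\ge-C_m(1\wedge\|x\|^2)\qquad\text{on }\{\|X_{t-}\|\le m\}.
\end{equation}
Hence $\cL_aV$ is well defined with values in $(-\infty,\infty]$.

\begin{condition}\label{cond:Ly}
\emph{Lyapunov condition:} For every $T>0$ there are
\begin{enumerate}
\item[(a)] a non-negative $V\in C^2(\R^d)$ with $V(x)\to\infty$ as $\|x\|\to\infty$,
\item[(b)] a continuous non-decreasing $\varphi\colon\R_+\to(0,\infty)$ with $\int_0^\infty dr/\varphi(r)=\infty$,
\item[(c)] predictable processes $a\in[1,\infty]$ and $\gamma\ge0$ with $\sup_\omega\int_0^T\gamma_t(\omega)\,dA_t<\infty$,
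\end{enumerate}
such that for every path and $A$-a.a.\ $t\le T$
\[
K_t(\{\|x\|>a_t\})\le\gamma_t\qquad\text{and}\qquad(\cL_aV)_t\le\gamma_t\,\varphi\Big(\sup_{s<t}V(X_s)\Big).
\]
\end{condition}

For the jumps above the threshold $a$, only the rate is restricted. Their distribution is arbitrary. Our second main result is the following.

\begin{theorem}\label{thm:global}
Under Conditions \ref{cond:basic}(i) and \ref{cond:Ly} every local solution is non-explosive. Consequently, under Conditions \ref{cond:basic} and \ref{cond:Ly} there is a solution for every initial law.
\end{theorem}

For $V(x)=\|x\|^2$ and $b^a\triangleq b+\int(x\1\{\|x\|\le a\}-h(x))K(dx)$ we have
\begin{equation}\label{eq:quad}
\cL_aV=2\la X_-,b^a\ra+\tr c+\int_{\|x\|\le a}\|x\|^2K(dx)
\end{equation}
whenever the last integral is finite. We use this to compare Theorem \ref{thm:global} with \cite{C}.

\begin{proposition}
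The hypotheses of either main theorem of \cite{C} imply Conditions \ref{cond:basic} and \ref{cond:Ly}.
\end{proposition}
\begin{proof}
In \cite{C} the function $A$ is continuous and $\lambda$ is bounded on each set $\{t\le m,X^*_t\le m\}$. Moreover, at each path the functions $b_t$, $\widetilde c_t$ and $\int g\,dK_t$, $g\in C_1(\R^d)$, are Skorokhod continuous for $A$-a.a.\ $t$. Dominated convergence and Remark \ref{rem:cont} give Condition \ref{cond:basic} with $\beta=0$ and $F=0$.

Fix $T$ and take $\varphi(r)=1+r$. The big jump hypothesis of the first theorem gives $K_t(\{\|x\|>a\})\le1$ on $[0,T]$ for all large constants $a$. For the second theorem take $a=\infty$. In both cases the Lyapunov hypothesis of \cite{C} states that $\cL_aV\le\gamma V(X_-)$, with $V$ as in (a) and a deterministic locally $A$-integrable $\gamma$. This gives Condition \ref{cond:Ly} with $1+\gamma$ in place of $\gamma$.

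With $\varrho\triangleq1+(X^*)^2$, the alternative linear growth hypothesis reads
\[
\|b^a\|^2+\tr c+\int_{\|x\|\le a}\|x\|^2K(dx)\le\gamma\varrho
\]
in the first theorem, and
\[
\|b\|^2+\tr\widetilde c+\int\|x-h(x)\|^2K(dx)\le\gamma\varrho,\qquad\int\|x-h(x)\|K(dx)\le\gamma\sqrt\varrho
\]
in the second. In both cases \eqref{eq:quad} is bounded by a constant multiple of $(1+\gamma)\varrho$.
\end{proof}

The next examples show that three natural relaxations of our hypotheses fail. In all of them $d=1$, $A_t=t$, $c=0$ and $\eta=\delta_0$.

\begin{example}
(a) \emph{Uniform integrability cannot be replaced by an $L^1$ bound.} Let $K=0$, $S_t\triangleq1\wedge\sup_{s\le t}|X_{s-}-X_0|$ and, for $t>0$,
\[
b_t\triangleq1+\frac2t\Big(S_t-\frac1t\int_0^tS_s\,ds\Big)\ge1 .
\]
Since $S_{0+}=0$, we have $\int_0^tb_s\,ds=t+\frac2t\int_0^tS_s\,ds$. This is U-continuous and bounded by $t+2$. Suppose that $(P_m)$ is a local solution. Under $P_1$ the path is continuous and increasing, so $X_t=t+\frac2t\int_0^tX_s\,ds$ on the non-empty interval $(0,\tau_1]$. If $X_t\ge kt$ on this interval, then $X_t\ge(k+1)t$ there. Induction gives a contradiction.

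(b) \emph{For the kernel $F$, finite activity cannot be replaced by finite variation.} Let $\nu$ be any infinite measure on $(0,1]$ with $\int x\,\nu(dx)<\infty$. Put $K_t\triangleq\1\{X_{t-}=0\}\nu$ and $b\triangleq\int h\,dK$, so that $F=K$ would give $\Psi^0=0$. Suppose that $(P_m)$ is a local solution. Under $P_1$ the process $X$ is the sum of its jumps, which are positive. It jumps at most once up to $\sigma\triangleq\inf\{t\colon X_t>0\}\wedge\tau_1$. Thus $\nu((0,1])E^{P_1}[\sigma]\le1$, and $\sigma=0$ a.s. But then $K_t=0$ for all $t>0$ and $X$ is constant, which contradicts $\sigma=0$.

(c) \emph{The integral condition on $\varphi$ is sharp.} Let $K=0$ and $b_t\triangleq\varphi(|X_{t-}|)$. For $V(x)=(1+x^2)^{1/2}$ we have $\cL_\infty V\le\varphi(V(X_-))$, and explosion occurs at time $\int_0^\infty dr/\varphi(r)$.
\end{example}

\subsection{Application: Symbols of Linear Growth}\label{sec:appl}
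The function $-\psi$ is often called the symbol of the triplet. In terms of it we obtain a Skorokhod-type theorem with only two hypotheses. The second is a path-dependent version of the growth condition (G) of K\"uhn \cite{K1}.

\begin{corollary}\label{cor:symbol}
Assume that $\psi_t(u)$ is U-continuous for every $u\in\R^d$ and $A$-a.a.\ $t$. Assume also that there is a deterministic locally $A$-integrable function $\gamma$ such that, for all $t$ and all paths,
\[
\sup\big\{|\psi_t(u)|\colon\|u\|\le(1+X^*_t)^{-1}\big\}\le\gamma(t).
\]
Then there is a solution for every initial law.
\end{corollary}
\begin{proof}
For $r\ge1$ we have the standard estimate (compare \cite[Section 3]{K1})
\[
\frac{\|b^r\|}{r}+\frac{\tr c}{r^2}+\int\Big(1\wedge\frac{\|x\|^2}{r^2}\Big)K(dx)\le C\sup_{\|u\|\le1/r}|\psi(u)|,
\]
where $C$ depends only on $d$. The last two terms on the left are bounded by averaging $-\operatorname{Re}\psi$ over the ball $\{\|u\|\le1/r\}$. For the first term, note that $|\operatorname{Im}\psi(u)-\la u,b^r\ra|$ is bounded on this ball by the third term.

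Take $r=a_t\triangleq1+X^*_t$. Then $\lambda_t\le C'a_t^3\gamma(t)$, which gives Condition \ref{cond:basic}(i). Part (ii) follows by dominated convergence. Moreover, $K_t(\{\|x\|>a_t\})\le C\gamma(t)$, and \eqref{eq:quad} is at most $2C\gamma(t)a_t^2$. So Condition \ref{cond:Ly} holds with $V(x)=\|x\|^2$ and $\varphi(z)=1+z$.
\end{proof}

The corollary covers jump-diffusions with $\psi_t(u)=-q_t(X_{t-},u)$, where $q$ is Borel, continuous in the space variable and of linear growth in the above sense. The set $J$ of fixed times of discontinuity may be dense. Already for a single atom $t$, Skorokhod continuity typically fails, because $\omega\mapsto\omega(t-)$ is not Skorokhod continuous. The corollary also goes beyond \cite{C,JS} for $A_t=t$.

\begin{example}
Let $d=1$, $A_t=t$ and $\psi_t(u)=-|u|^{\alpha_t}$. By Corollary \ref{cor:symbol}, such a stable-like process exists for \emph{every} predictable index $\alpha$ with values in $(0,2]$ for which each $\alpha_t$ is U-continuous. For instance, let $B\subset\R_+$ be a Borel set such that $B$ and its complement have positive measure in every interval, and put
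\[
\alpha_t\triangleq\frac{2}{1+X_{t-}^++\Xi_t},\qquad\Xi_t\triangleq\sum_{s<t}\1_B(s)\big(|\Delta X_s|-1\big)^+ .
\]
Then $\Psi_t(2)$ is Skorokhod discontinuous at every path with a jump of size greater than one in $(0,t)$. Indeed, arbitrarily small time changes move all these jumps into $B$, or all of them out of $B$. The local big jump property of \cite{C} fails as well. For $t>0$ the variable $\Xi_t$ is unbounded on the paths bounded by one, and for every $a>0$
\[
K_t(\{|x|>a\})=\tfrac2\pi\,\Gamma(\alpha_t)\sin(\pi\alpha_t/2)\,a^{-\alpha_t}\to1\qquad\text{as }\alpha_t\to0 .
\]
Finally, the diffusion coefficient $c_t=2\cdot\1\{\alpha_t=2\}$ is not even U-continuous.
\end{example}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:global}}\label{sec:proof}
In Section \ref{sec:red} we extract a sequence of regular triplets from $(b,c,K)$. Sections \ref{sec:approx}--\ref{sec:limit} show that a regular triplet has a solution. In Section \ref{sec:paste} we paste such solutions together, which proves Theorem \ref{thm:local}. Theorem \ref{thm:global} is proved in Section \ref{sec:nonexp}.

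We use the following characterization \cite[Theorem II.2.42]{JS}. A probability measure is a solution for a triplet with exponent $\psi$ if and only if it has the right initial law and all processes
\begin{equation}\label{eq:M}
M^u\triangleq e^{i\la u,X\ra}-e^{i\la u,X_0\ra}-\int_0^\cdot e^{i\la u,X_{s-}\ra}\psi_s(u)\,dA_s,\qquad u\in\R^d,
\end{equation}
are local martingales. These processes are defined path by path, right-continuous and $(\cF^o_t)$-adapted. When they are bounded, it therefore suffices to check the martingale property for $(\cF^o_t)$.

We also use Galmarino's test, see \cite[Lemma III.2.43]{JS}. Let $\rho$ be an $(\cF^o_t)$-stopping time. If two paths agree on $[0,t]$ and $\rho\le t$ for one of them, then $\rho$ has the same value for both. If they agree on $[0,t)$, where $t>0$, then $\rho\wedge t$ has the same value for both, and so has $H_t$ for every predictable $H$.

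Condition \ref{cond:basic} is in force in Sections \ref{sec:red} and \ref{sec:paste}.

\subsection{Reduction to Regular Triplets}\label{sec:red}
We call a candidate triplet \emph{regular} if
\begin{enumerate}
\item[(R1)] it vanishes after a deterministic time $T$, and $\sup_\omega\int_0^T\lambda\1\{\lambda>R\}\,dA\to0$ as $R\to\infty$;
\item[(R2)] its kernel is carried by $\{x\colon\|x\|\le1,\ h(x)=x\}$;
\item[(R3)] its integrated exponent is U-continuous for all $t$ and $u$.
\end{enumerate}

\begin{lemma}\label{lem:weights}
Consider a triplet which satisfies Condition \ref{cond:basic}(i) and (R3). Let $H$ be a bounded complex predictable process such that each $H_s$ is U-continuous. Then $\int_0^tH_s\psi_s(u)\,dA_s$ is U-continuous for all $t$ and $u$.
\end{lemma}
\begin{proof}
Let $\omega_n\to\omega$ locally uniformly, and let $y_n$ and $y$ be the functions $s\mapsto\psi_s(u)$ along $\omega_n$ and $\omega$. There is an $m$ with $\tau_m(\omega_n)\ge t$ for all $n$. Hence $(y_n)$ is uniformly integrable on $((0,t],A)$. By (R3),
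\[
\int_0^tgy_n\,dA\to\int_0^tgy\,dA
\]
for linear combinations $g$ of the functions $\1_{(0,r]}$. Every bounded Borel $g$ is the limit in $A$-measure of a uniformly bounded sequence of such combinations. By uniform integrability the convergence extends to $g=H(\omega)$. Finally, $\int_0^t(H(\omega_n)-H(\omega))y_n\,dA\to0$, again by uniform integrability.
\end{proof}

The triplet $(b^0,c,K^0)$ satisfies \eqref{eq:atoms}. Since $2\|c\beta\|\le\tr c+\la\beta,c\beta\ra$, it also satisfies Condition \ref{cond:basic}(i). Let $\chi\colon\R^d\to[0,1]$ be continuous, equal to one near the origin, and zero outside the set in (R2). We replace $F$ by $F+(1-\chi)K^0$. The total mass stays locally uniformly integrable, and $\Psi^0_t(u)$ changes by
\[
-\int_0^t\!\int\big(e^{i\la u,x\ra}-1\big)(1-\chi(x))K^0_s(dx)\,dA_s,
\]
which is U-continuous by Remark \ref{rem:cont}. So we may and do assume that $K^0$ satisfies (R2).

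For $m\in\N$ set
\[
\theta^m_t\triangleq\1\{t\le m\}\big((m+1-X^*_t)^+\wedge1\big).
\]
Then $\theta^m=1$ on $(0,\tau_m]$, $\theta^m=0$ after $\tau_{m+1}$, and each $\theta^m_t$ is U-continuous. By Lemma \ref{lem:weights}, the triplet $\theta^m(b^0,c,K^0)$ is regular. The next three sections prove the following.

\begin{proposition}\label{prop:regular}
Every regular triplet has a solution with initial law $\delta_0$.
\end{proposition}

\subsection{The Approximating Sequence}\label{sec:approx}
Until the end of Section \ref{sec:limit}, $(b,c,K)$ denotes an arbitrary regular triplet. Put
\[
w(\delta)\triangleq\sup\Big\{\int_D\lambda_t(\omega)\,dA_t\colon\omega\in\Omega,\ D\subset(0,T]\text{ Borel},\ A(D)\le\delta\Big\}.
\]
By (R1), $w$ is bounded by a constant $\Lambda$, and $w(\delta)\to0$ as $\delta\to0$.

We use an approximation of Yosida type, as is common for Markovian problems \cite[Section 4.5]{EK}. For $t\notin J$ let $\mu^n_t$ be the infinitely divisible law with characteristic function $e^{\psi_t/n}$. This is a predictable kernel because its characteristic function is predictable. Define
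\[
K^n_t(dx)\triangleq\begin{cases}n\,\1\{\lambda_t\le\sqrt n\}\,\1\{x\ne0\}\,\mu^n_t(dx),&t\notin J,\\[2pt] \1\{\Delta A_t\ge1/n\}\,K_t(dx),&t\in J.\end{cases}
\]
By \eqref{eq:atoms}, $K^n_t(\R^d)\le n$ and $\Delta A_tK^n_t(\R^d)\le1$. Moreover, $K^n_t=0$ for $t>T$.

Jacod's theorem \cite[Theorem 3.6]{J75} states that, on the canonical space of marked point processes, every predictable random measure with mass at most one at each time is the compensator, up to explosion, under some probability measure. We apply it to $K^n_t(dx)\,dA_t$, evaluated along the running sum of the marks. The expected number of points is at most $nA_T$, so there is no explosion. We obtain a law $P^n$ on $\Omega$ under which $X=\sum_{s\le\cdot}\Delta X_s$ has finitely many jumps and jump compensator $K^n_t(dx)\,dA_t$. The corresponding exponent is $\psi^n_t(u)=\int(e^{i\la u,x\ra}-1)K^n_t(dx)$.

By (R2), $\mu^n_t$ has mean $b_t/n$ and second moment $(\tr c_t+\int\|x\|^2K_t(dx))/n+\|b_t\|^2/n^2$. Together with \eqref{eq:atoms}, this gives for all $t$
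\begin{equation}\label{eq:moments}
\Big\|\int xK^n_t(dx)\Big\|+\int\|x\|^2K^n_t(dx)\le2\lambda_t .
\end{equation}
If $t\notin J$ and $\lambda_t\le\sqrt n$, then $\psi^n_t=n(e^{\psi_t/n}-1)$. For $\operatorname{Re}z\le0$ we have $|n(e^{z/n}-1)-z|\le|z|^2/(2n)$. With $\delta_n\triangleq A(\{t\le T\colon0<\Delta A_t<1/n\})$, which tends to zero, we conclude that
\begin{equation}\label{eq:error}
\sup_\omega\int_0^T|\psi^n(u)-\psi(u)|\,dA\le\frac{C_u^2\Lambda}{2\sqrt n}+C_u\sup_\omega\int_0^T\lambda\1\{\lambda>\sqrt n\}\,dA+C_uw(\delta_n)\longrightarrow0 .
\end{equation}

\subsection{Tightness}
For a predictable set $D\subset(0,T]\times\Omega$ let $X[D]\triangleq\sum_{s\le\cdot}\1_D(s)\Delta X_s$. By \eqref{eq:moments}, the variation of its compensator and the trace of the predictable quadratic variation of its martingale part are both at most $2\int\1_D\lambda\,dA$. If all sections of $D$ have $A$-measure at most $\delta$, then Doob's inequality gives
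\begin{equation}\label{eq:doob}
\sup_nE^{P^n}\big[\|X[D]\|_T^2\big]\le(8\Lambda+16)\,w(\delta).
\end{equation}

Let $X'\triangleq X[(0,T]\setminus J]$. The $A$-measure of $((r,r+\delta]\cap(0,T])\setminus J$ tends to zero with $\delta$, uniformly in $r$. Hence \eqref{eq:doob} and Aldous' criterion \cite[Theorem VI.4.5]{JS} show that the laws of $X'$ under $(P^n)$ are tight. The oscillation of a path on an open interval is lower semicontinuous on $\Omega$. So \eqref{eq:doob} also shows that their limit points have no fixed time of discontinuity.

The set $J_k\triangleq\{t\le T\colon\Delta A_t\ge1/k\}$ is finite, and jumps at these times have norm at most one. Thus $X[J_k]$ takes its values in a fixed compact set of paths which jump only on $J_k$. Every limit point of the laws of $(X',X[J_k])$ on $\Omega\times\Omega$ is therefore carried by pairs without common jumps. Addition is continuous at such pairs. Hence the laws of $X'+X[J_k]$ are tight for each $k$.

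Finally, \eqref{eq:doob} yields
\[
\sup_nE^{P^n}\big[\|X-X'-X[J_k]\|_T^2\big]\le(8\Lambda+16)\,w(\delta_k)\to0\qquad\text{as }k\to\infty .
\]
All these processes are constant after $T$. Tightness is preserved under such a uniform approximation \cite[Lemma VI.3.32]{JS}, so $(P^n)$ is tight.

\subsection{Identification of the Limit}\label{sec:limit}
Passing to a subsequence, let $P^n\to P$ weakly. Then $P(X_0=0)=1$. By \eqref{eq:moments}, $K^n_t(\{\|x\|>\eps\})\le2\lambda_t/\eps^2$. So (R1) implies \eqref{eq:UIn}.

Let $r_1,\dots,r_k\le r<t$ and $\xi\triangleq g(X_{r_1},\dots,X_{r_k})$, where $g$ is bounded and continuous. The function $G\triangleq\xi\,(M^u_t-M^u_r)$ is bounded and Borel. By Lemma \ref{lem:weights} it is U-continuous. If $\psi$ is replaced by $\psi^n$ in \eqref{eq:M}, we obtain a $P^n$-martingale. Therefore \eqref{eq:error} gives $E^{P^n}[G]\to0$, and Proposition \ref{prop:conv} gives $E^P[G]=0$. By a monotone class argument, $M^u$ is a $P$-martingale. This proves Proposition \ref{prop:regular}. \qed

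\subsection{The Pasting Argument}\label{sec:paste}
We return to the triplet of Theorem \ref{thm:local}. The construction is a path-dependent form of the classical interlacing of jumps \cite[Section 4.10]{EK}, adapted to the atoms of $A$. We build a Markov chain on the Borel set of \emph{histories}
\[
\mathbb H\triangleq\{(s,\omega)\in\R_+\times\Omega\colon\omega=\omega(\cdot\wedge s)\}.
\]

\subsubsection{Solutions after a Given History}
Let $M^{m,u}$ be the process \eqref{eq:M} for the triplet $\theta^m(b^0+c\beta,c,K^0)$. It is bounded, and on $(0,\tau_m]$ we have
\begin{equation}\label{eq:MM}
dM^u_t=dM^{m,u}_t-e^{i\la u,X_{t-}\ra}\int\big(e^{i\la u,y\ra}-1\big)F_t(dy)\,dA_t .
\end{equation}

\begin{lemma}\label{lem:select}
For each $m$ there is a universally measurable family $(P^m_{s,\omega})_{(s,\omega)\in\mathbb H}$ of probability measures on $\Omega$ such that, under $P^m_{s,\omega}$, we have $X_{\cdot\wedge s}=\omega$ a.s.\ and all processes $M^{m,u}_{\cdot\vee s}-M^{m,u}_s$ are martingales.
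\end{lemma}
\begin{proof}
Fix $(s,\omega)$. Evaluate $\1_{(s,\infty)}\theta^m(b^0,c,K^0)$ along the path $\omega+X-X_{\cdot\wedge s}$. The result is a regular triplet. It has a solution $P'$ with initial law $\delta_0$, under which $X$ vanishes on $[0,s]$. Let $P''$ be the law of $\omega+X$ under $P'$. Under $P''$ we have $X_{\cdot\wedge s}=\omega$, and $X-X_{\cdot\wedge s}$ is a semimartingale with triplet $\1_{(s,\infty)}\theta^m(b^0,c,K^0)$. Let $X^c$ be its continuous martingale part.

The quadratic variation of $\int\la\beta,dX^c\ra$ is at most $\int_0^{\tau_{m+1}}\la\beta,c\beta\ra\,dA$, which is bounded. Its stochastic exponential is thus a uniformly integrable martingale, and we use the terminal value as a density. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, this adds $\1_{(s,\infty)}\theta^mc\beta$ to the drift and changes nothing else. So a measure with the required properties exists for each history.

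The selection is made as for initial values in \cite[Appendix A]{C}. The martingale properties amount to countably many equations: take $u\in\mathbb Q^d$, rational times $r<t$, and sets from a countable algebra generating $\cF^o_r$. Hence the admissible triples $(s,\omega,P)$ form a Borel set, whose projection is $\mathbb H$. By the Jankov--von Neumann theorem \cite[Proposition 7.49]{BS}, such a set has a universally measurable selection.
\end{proof}

\subsubsection{The Transition Kernel}
The \emph{level} of a history $(s,\omega)$ is the least $m\in\N$ with $\tau_m(\omega)>s$. Fix a history of level $m$, and write $E$ for the expectation under $P^m_{s,\omega}$. Then $\tau_m>s$ a.s.

Set $f_t\triangleq F_t(\R^d)$. Let $\bar F_t\triangleq F_t/f_t$ if $f_t>0$, and $\bar F_t\triangleq\delta_0$ otherwise. Let $p_t\triangleq1-\Delta A_tK^0_t(\R^d)$ for $t\in J$, and $p_t\triangleq1$ for $t\notin J$. On $\{s<t\le\tau_m\}$, the variable $p_t$ is the conditional probability of $\{\Delta X_t=0\}$ given $\cF_{t-}$. By \eqref{eq:atoms}, $f_t\Delta A_t\le p_t$. With $0/0\triangleq0$, define
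\[
\kappa_t\triangleq\int_0^t\1_{(s,\tau_m]}(r)\,\1\{\Delta X_r=0\}\,\frac{f_r}{p_r}\,dA_r .
\]
By Fubini's theorem, every bounded predictable $H$ satisfies
\begin{equation}\label{eq:comp}
E\Big[\int_s^{\tau_m}H_t\,d\kappa_t\Big]=E\Big[\int_s^{\tau_m}H_tf_t\,dA_t\Big].
\end{equation}
In particular, $\kappa$ is a.s.\ finite. As $\Delta\kappa\le1$, the solution $Z$ of $Z_t=1-\int_0^tZ_{r-}\,d\kappa_r$ is decreasing with values in $[0,1]$, and $Z_s=1$. We define a probability measure $Q((s,\omega),\cdot)$ on $\mathbb H$ by
\begin{equation}\label{eq:Q}
Qg(s,\omega)\triangleq E\Big[Z_{\tau_m}\,g(\tau_m,X_{\cdot\wedge\tau_m})+\int_s^{\tau_m}Z_{t-}\int g\big(t,X_{\cdot\wedge t}+y\1_{[t,\infty)}\big)\bar F_t(dy)\,d\kappa_t\Big].
\end{equation}
In words, we follow $X$ until $\tau_m$, unless a clock with hazard $d\kappa$ rings by then. If it rings, we insert a jump with law $\bar F$ and stop. The new history extends the old one. By Lemma \ref{lem:select}, the kernel $Q$ is universally measurable.

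For a semimartingale $Y$ on $[s,\infty)$, integration by parts gives $d(ZY)=Z_-\,dY+Y\,dZ$, that is,
\begin{equation}\label{eq:parts}
Z_{\tau_m}Y_{\tau_m}+\int_s^{\tau_m}Z_{t-}Y_t\,d\kappa_t=Y_s+\int_s^{\tau_m}Z_{t-}\,dY_t .
\end{equation}

\begin{lemma}\label{lem:harmonic}
Let $u\in\R^d$ and $l\in\N$, and let $\rho\le\tau_l$ be an $(\cF^o_t)$-stopping time. The bounded function $N(t,\alpha)\triangleq M^u_{\rho(\alpha)\wedge t}(\alpha)$ on $\mathbb H$ satisfies $QN=N$.
\end{lemma}
\begin{proof}
If $\rho(\omega)\le s$, then $N$ is constant on the extensions of $(s,\omega)$, and we are done. Otherwise $\rho>s$ a.s. The measure $d\kappa$ is carried by $\{t\colon\Delta X_t=0\}$. For such $t$, Galmarino's test gives
\[
N\big(t,X_{\cdot\wedge t}+y\1_{[t,\infty)}\big)=M^u_{\rho\wedge t}+\1\{t\le\rho\}\,e^{i\la u,X_{t-}\ra}\big(e^{i\la u,y\ra}-1\big).
\]
Also $N(\tau_m,X_{\cdot\wedge\tau_m})=M^u_{\rho\wedge\tau_m}$. We insert this in \eqref{eq:Q} and use \eqref{eq:parts} with $Y=M^u_{\rho\wedge\cdot}$, then \eqref{eq:comp}, and then \eqref{eq:MM}:
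\begin{align*}
QN(s,\omega)-N(s,\omega)&=E\Big[\int_s^{\rho\wedge\tau_m}Z_{t-}\Big(dM^u_t+e^{i\la u,X_{t-}\ra}\int\big(e^{i\la u,y\ra}-1\big)F_t(dy)\,dA_t\Big)\Big]\\
&=E\Big[\int_s^{\rho\wedge\tau_m}Z_{t-}\,dM^{m,u}_t\Big].
\end{align*}
This vanishes, because $Z$ is bounded and $M^{m,u}$ is a bounded martingale after time $s$.
\end{proof}

\subsubsection{Construction of the Local Solution}
Let $(\sigma_k,\omega_k)_{k\ge0}$ be a Markov chain with kernel $Q$, where $\sigma_0=0$ and $\omega_0$ is a constant path whose value has law $\eta$. It exists by the Ionescu-Tulcea theorem, since at each step $Q$ agrees almost surely with a Borel kernel. The levels $m_k$ of the chain are non-decreasing.

\begin{lemma}
Almost surely, $m_k\to\infty$.
\end{lemma}
\begin{proof}
Fix $m$. The function $W(t,\alpha)\triangleq\int_0^{t\wedge\tau_m(\alpha)}f_r(\alpha)\,dA_r$ is bounded on $\mathbb H$ and non-decreasing along the chain. At a history of level $m$, \eqref{eq:parts} and \eqref{eq:comp} give
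\[
QW(s,\omega)-W(s,\omega)=E\Big[\int_s^{\tau_m}Z_{t-}f_t\,dA_t\Big]=E\Big[\int_s^{\tau_m}Z_{t-}\,d\kappa_t\Big]=E[1-Z_{\tau_m}].
\]
The history $(\tau_m,X_{\cdot\wedge\tau_m})$ has level greater than $m$. So the right-hand side dominates the probability that the next level is again $m$. Summing along the chain, we see that the expected number of $k$ with $m_k=m_{k+1}=m$ is at most $\sup W<\infty$.
\end{proof}

Fix $l\in\N$. As soon as $m_k>l$, we have $\tau_l(\omega_k)\le\sigma_k$, and the stopped path $\omega_k(\cdot\wedge\tau_l(\omega_k))$ no longer depends on $k$. Let $P_l$ be its law. By construction, $P_l$ has initial law $\eta$ and is the law of $X_{\cdot\wedge\tau_l}$ under $P_{l+1}$. For $\rho$ and $N$ as in Lemma \ref{lem:harmonic}, bounded convergence yields
\[
E^{P_l}[M^u_\rho]=\lim_{k\to\infty}\mathbb E[N(\sigma_k,\omega_k)]=\mathbb E[N(0,\omega_0)]=0 .
\]
Since $\rho\le\tau_l$ is arbitrary, $M^u_{\cdot\wedge\tau_l}$ is a $P_l$-martingale. Moreover, $X=X_{\cdot\wedge\tau_l}$ holds $P_l$-a.s. Hence $P_l$ is a solution for $\1_{(0,\tau_l]}(b,c,K)$. The proof of Theorem \ref{thm:local} is complete. \qed

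\subsection{Non-Explosion}\label{sec:nonexp}
Assume Conditions \ref{cond:basic}(i) and \ref{cond:Ly}. Let $(P_m)$ be a local solution, and let $Y$ and $\zeta$ be as in \eqref{eq:zeta}. Fix $T>0$, take $V,\varphi,a,\gamma$ from Condition \ref{cond:Ly}, and set $\Gamma\triangleq\sup_\omega\int_0^T\gamma\,dA$. As $T$ is arbitrary, it suffices to show that $\zeta>T$ a.s.

\subsubsection{Removal of the Exceptional Jumps}
Call a jump at time $t$ \emph{exceptional} if its norm exceeds $a_t$. Under each $P_m$, the expected number of exceptional jumps up to time $T$ is at most $\Gamma$. Thus $Y$ a.s.\ has finitely many of them before $\zeta\wedge T$. On $\{\zeta\le T\}$ there are consequently a rational $q\ge0$ and an $l\in\N$ such that $q<\tau_l(Y^l)$ and no exceptional jump occurs in $(q,\zeta)$.

Fix $q<T$ and $l$, and let $\sigma$ be the time of the first exceptional jump of $X$ after $q$. It remains to prove that
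\begin{equation}\label{eq:goal}
P_m(q<\tau_l,\ \tau_m\le T,\ \tau_m<\sigma)\to0\qquad\text{as }m\to\infty .
\end{equation}

\subsubsection{A Maximal Inequality}
We need a stochastic Bihari inequality. Inequalities of this kind are proved in \cite{RS,G}. We derive the required form directly, using a process of Az\'ema--Yor type \cite{AY}.

Let $m>l\vee T$. We work under $P_m$, on the event $\{q<\tau_l\}\in\cF_q$ and on the time interval $[q,T]$. Set $U_t\triangleq V(X_t)$ for $t<\sigma$, and $U_t\triangleq V(X_{\sigma-})$ for $t\ge\sigma$. By \eqref{eq:Ilower}, on $(0,\tau_m]$ we have
\[
\int|I(t,x)|K_t(dx)\le(\cL_aV)_t+C'_m\lambda_t ,
\]
and the $A$-integral of the right-hand side over $(0,\tau_m\wedge T]$ is bounded. It\^o's formula therefore shows that
\[
U-U_q-\int_q^{\cdot\wedge\sigma\wedge\tau_m}(\cL_aV)_t\,dA_t
\]
is a local martingale. Define
\[
v\triangleq\max_{\|x\|\le l}V(x),\qquad S_t\triangleq v\vee\sup_{q\le r\le t}U_r,\qquad\Phi(r)\triangleq\int_0^r\frac{dz}{\varphi(z)},
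\]
and
\[
R_t\triangleq\Phi(S_t)-(S_t-U_t)\Phi'(S_t).
\]
Since $\Phi$ is concave, $\Phi(0)=0$ and $U\ge0$, we have $R\ge0$. Also $R_q\le\Phi(v)$.

Concavity gives $d\Phi(S)\le\Phi'(S_-)\,dS$. The monotone process $\Phi'(S)$ changes only on $\{S=U\}$, so integration by parts gives $d\big((S-U)\Phi'(S)\big)=\Phi'(S_-)\,d(S-U)$. Hence $dR\le\Phi'(S_-)\,dU$.

For $q<t\le\sigma$ we have $\sup_{r<t}V(X_r)\le S_{t-}$. Thus $\Phi'(S_{t-})(\cL_aV)_t\le\gamma_t$ for $A$-a.a.\ such $t$. It follows that
\[
0\le R\le\Phi(v)+\Gamma+L
\]
for a local martingale $L$ with $L_q=0$. The right-hand side is a non-negative supermartingale.

Let $r>v$. If $S_T>r$, then at the time $\inf\{t\ge q\colon U_t>r\}$ we have $S=U\ge r$, and so $R\ge\Phi(r)$. The maximal inequality for supermartingales yields
\[
P_m(q<\tau_l,\ S_T>r)\le\frac{\Phi(v)+\Gamma}{\Phi(r)} .
\]
On the event in \eqref{eq:goal} we have $S_T\ge\inf_{\|x\|\ge m}V(x)$, which exceeds $r$ for large $m$. Since $\Phi(r)\to\infty$ as $r\to\infty$, \eqref{eq:goal} follows. The proof of Theorem \ref{thm:global} is complete. \qed

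\appendix
\section{Proof of Proposition \ref{prop:conv}}\label{app}
As in \cite{JM,CPS}, we exploit that the two topologies differ only through the location of the jumps. In place of a control variable, we apply Lusin's theorem to the times of the jumps above a given size.

In Steps 1--3 we assume that $G$ is bounded and universally measurable, and that
\begin{equation}\label{eq:Lip}
|G(\omega)-G(\alpha)|\le\|\omega-\alpha\|_T\qquad\text{for all }\omega,\alpha\in\Omega
\end{equation}
and some $T>0$. Increasing $T$, we may assume that $P(\Delta X_T\ne0)=0$. Fix $\delta>0$. Fix also $\eps>0$ such that $P$-a.s.\ no jump has norm exactly $\eps$; this excludes only countably many values. Let $k(\omega)$ be the number of jumps of $\omega$ in $(0,T]$ with norm greater than $\eps$. Let $\mathbf t(\omega)\in(0,T]^{k(\omega)}$ be the increasing vector of their times.

\medskip\noindent\emph{Step 1: The law of the jump times.}
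Choose $R$ such that the supremum in \eqref{eq:UIn} is at most $\delta$. Then, with $P^n$-probability at least $1-\delta$, all entries of $\mathbf t$ lie in the random set
\[
\Pi_n\triangleq\{t\in(0,T]\colon\|\Delta X_t\|>\eps,\ \ell^{n,\eps}_t\le R\}.
\]
The counting measure of $\Pi_n$ has a $P^n$-compensator dominated by $R\,dA$. For Borel $g\ge0$ we claim that
\[
E^{P^n}\Big[\sum_{t_1<\dots<t_k\text{ in }\Pi_n}g(t_1,\dots,t_k)\Big]\le R^k\int_{(0,T]^k}g\,dA^{\otimes k}.
\]
Indeed, let $H_t$ be the sum of $g(t_1,\dots,t_{k-1},t)$ over all $t_1<\dots<t_{k-1}$ in $\Pi_n\cap(0,t)$. The process $H$ is predictable. So the left-hand side is at most $R\int_0^TE^{P^n}[H_t]\,dA_t$, and the claim follows by induction on $k$. Consequently, for all Borel sets $B_k\subset(0,T]^k$,
\begin{equation}\label{eq:times}
\sup_nP^n\Big(\mathbf t\in\bigcup_{k\ge1}B_k\Big)\le\delta+\sum_{k\ge1}R^kA^{\otimes k}(B_k).
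\end{equation}

\medskip\noindent\emph{Step 2: Lusin's theorem.}
Let $\mathcal Z_k$ be the countable set of tuples $z=(\pi,x_1,\dots,x_k)$, where $\pi$ is a polynomial with coefficients in $\mathbb Q^d$ and $x_j\in\mathbb Q^d$. For $\mathbf s\in(0,T]^k$ define the path
\[
\alpha_z(\mathbf s)\triangleq\pi+\sum_{j=1}^kx_j\1_{[s_j,\infty)} .
\]
The countably many functions $\mathbf s\mapsto G(\alpha_z(\mathbf s))$, $z\in\mathcal Z_k$, are universally measurable. By Lusin's theorem, they are all continuous on a compact set $L_k\subset(0,T]^k$ with
\[
R^kA^{\otimes k}\big((0,T]^k\setminus L_k\big)\le2^{-k}\delta .
\]
Let $\Omega_0$ be the set of paths with $k(\omega)=0$ or $\mathbf t(\omega)\in L_{k(\omega)}$. By \eqref{eq:times}, $P^n(\Omega_0)\ge1-2\delta$ for all $n$.

\medskip\noindent\emph{Step 3: Lipschitz functionals.}
Let $\omega_n\in\Omega_0$ converge in the Skorokhod topology to a path $\omega$ which is continuous at $T$ and has no jump of norm $\eps$. We claim that
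\begin{equation}\label{eq:osc}
\limsup_{n\to\infty}|G(\omega_n)-G(\omega)|\le8\eps .
\end{equation}
Write $\widehat\omega$ for the path $\omega$ with its jumps of norm greater than $\eps$ subtracted. By \cite[Proposition VI.2.7]{JS}, $k(\omega_n)$ eventually equals $k\triangleq k(\omega)$, the times and the sizes of these $k$ jumps converge, and $\widehat\omega_n\to\widehat\omega$ in the Skorokhod topology. If $k\ge1$, then $\mathbf t(\omega)\in L_k$, because $L_k$ is compact.

The jumps of $\widehat\omega$ have norm at most $\eps$. Mollification and the Weierstrass theorem thus give a rational polynomial $\pi$ with $\|\widehat\omega-\pi\|_T<3\eps$. Since $\pi$ is continuous and $\widehat\omega$ does not jump at $T$, we have $\|\widehat\omega_n-\pi\|_T\to\|\widehat\omega-\pi\|_T$. Choose rational $x_1,\dots,x_k$ which approximate the $k$ jumps of $\omega$ with total error less than $\eps$. For the resulting $z$ and all large $n$,
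\[
\|\omega-\alpha_z(\mathbf t(\omega))\|_T\le4\eps,\qquad\|\omega_n-\alpha_z(\mathbf t(\omega_n))\|_T\le4\eps .
\]
By Step 2, $G(\alpha_z(\mathbf t(\omega_n)))\to G(\alpha_z(\mathbf t(\omega)))$; for $k=0$ both sides equal $G(\pi)$. Now \eqref{eq:Lip} gives \eqref{eq:osc}.

By Skorokhod's representation theorem, there are random paths $Y_n\to Y$ a.s., with laws $P^n$ and $P$, on a complete probability space. By \eqref{eq:osc},
\[
\limsup_{n\to\infty}\1\{Y_n\in\Omega_0\}\,|G(Y_n)-G(Y)|\le8\eps\qquad\text{a.s.}
\]
Fatou's lemma gives
\[
\limsup_{n\to\infty}\big|E^{P^n}[G]-E^P[G]\big|\le8\eps+4\delta\sup|G| .
\]
Letting $\delta$ and $\eps$ tend to zero, we obtain $E^{P^n}[G]\to E^P[G]$. By scaling, the same holds for any Lipschitz constant in \eqref{eq:Lip}.

\medskip\noindent\emph{Step 4: U-continuous functionals.}
Let $G$ be bounded, Borel and U-continuous. For $j\in\N$ set
\[
G_j(\omega)\triangleq\inf_{\alpha\in\Omega}\big(G(\alpha)+j\|\omega-\alpha\|_j\big).
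\]
Each set $\{G_j<r\}$ is the projection of a Borel subset of $\Omega\times\Omega$, and hence analytic. So $G_j$ is universally measurable. It is Lipschitz for $\|\cdot\|_j$, and $\inf G\le G_j\le G$. Near-minimizers $\alpha_j$ satisfy $\|\omega-\alpha_j\|_j=O(1/j)$, so U-continuity gives $G_j\uparrow G$ pointwise. By Step 3,
\[
\liminf_{n\to\infty}E^{P^n}[G]\ge\sup_j\lim_{n\to\infty}E^{P^n}[G_j]=\sup_jE^P[G_j]=E^P[G].
\]
The same argument applies to $-G$, which finishes the proof. \qed

\end{document}
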